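\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\O{{\mathcal O}}
\def\Div{\operatorname{div}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Torsion in the Petrov module]
{Torsion in the Petrov module and the $p$-curvature of cubic centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the $p$-curvature of a planar polynomial vector field near a
nondegenerate center, using the torsion of the Petrov module of the function
$xy$. For cubic fields this gives an alternative with no genericity
assumptions. Either a center has an algebraic integrating factor, or modulo
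almost every prime its $p$-curvature is divisible by the $p$-th power of a
linear form vanishing at the center. The second condition is also sufficient
for a center. Odd quintic fields satisfy a similar alternative. This is an
arithmetic counterpart of \.Zo\l\k{a}dek's conjecture. The conjecture itself is
not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Which polynomial vector fields in the plane have a continuous family of closed
trajectories around a singular point? This is Poincar\'e's \emph{center
problem}. It precedes the infinitesimal Hilbert problem, which asks how many of
these trajectories survive a small polynomial perturbation.

For Hamiltonian fields the latter question concerns zeros of Abelian integrals.
It has been studied through explicit division in the Brieskorn and Petrov
modules \cite{Y}. A double exponential bound was obtained in \cite{BNY}, and a
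polynomial one recently in \cite{DLS}. Outside the Hamiltonian case, even the
list of fields to be perturbed is unknown from degree three on. The quadratic
centers were found by Dulac \cite{D}. \.Zo\l\k{a}dek \cite{Z} conjectured that
every cubic center has one of two causes: a first integral of generalized
Darboux type, or a symmetry coming from a fold of a rational map.

In this paper we prove the corresponding alternative for the $p$-curvature of
the field. A fold makes the $p$-curvature divisible by the $p$-th power of the
equation of the fold curve. We show that \emph{every} cubic center without an
algebraic integrating factor has such a divisor for almost all $p$, and that
the curve is a straight line through the center. No condition is imposed on the
other singular points, finite or infinite.

The method is to carry out the division in the Petrov module of $xy$ over the
integers localized at $p$. Certain terms that are removable over $\C$ then
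remain in the normal form. They enter the second variation of the first
integral with the denominator $p$. At a center this denominator must cancel,
and this forces two power series to be almost proportional modulo $p$. In
degree three that local relation already determines a global factor.

The result falls short of a classification in characteristic zero: we do not
show that the line is the fold of a rational map. Nor do we improve the bounds
for zeros of Abelian integrals.

The definitions are collected in \S\ref{sec:rev}. The local theory, valid in
every degree, occupies \S\ref{sec:loc}, and the alternative is derived in
\S\ref{sec:cub}. The last section explains what remains to be done.

\section{The center problem revisited}\label{sec:rev}

\subsection{Centers and integrating factors}
After a complex linear change of variables and a rescaling of time, a real field
with nonzero imaginary eigenvalues at the origin takes the form
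\begin{equation}\label{X}
 X=P\,\partial_x+Q\,\partial_y,\qquad P=x+\cdots,\quad Q=-y+\cdots,
\end{equation}
where the dots denote nonlinear terms. We allow arbitrary $P,Q\in\C[x,y]$ of
this form and put
\[
 u=xy,\qquad \omega=P\,dy-Q\,dx=du+\cdots .
\]
The origin is a \emph{center} if $X$ has a formal first integral $u+\cdots$. By
the Poincar\'e--Lyapunov theorem, this agrees with the usual notion for real
fields.

Denote by $\nabla$ the operator
\[
 \nabla g=X(g)-g\Div X .
\]
For $g\ne0$, the form $\omega/g$ is closed if and only if $\nabla g=0$. If such
a $g$ is algebraic, a quadrature gives a first integral, which is Liouvillian
in the sense of \cite{S}.

Most of what is known about cubic centers comes from computing focal values in
subfamilies; see \cite{Z,CL}, and \cite{LLCY} for a recent example. Von Bothmer
\cite{vB} used focal values over finite fields to estimate experimentally the
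number of components of the center variety. We also reduce modulo primes, but
we do not compute the focal values.

\subsection{Reduction modulo primes}
Let $R\subset\C$ be the ring generated by the coefficients of $P$ and $Q$. By a
\emph{prime} we mean a maximal ideal $\p\subset R$. Its residue field $k=R/\p$
is finite, and $p$ always denotes its characteristic. A property holds for
\emph{almost all} primes if it holds for all $\p$ not containing some fixed
nonzero element of $R$. Since $R$ is a finitely generated domain of
characteristic zero, such primes exist, and their characteristic can be
arbitrarily large.

The $p$-th power of a derivation of $k[x,y]$ is again a derivation. The
\emph{$p$-curvature} of $X$ is the polynomial
\begin{equation}\label{V}
 V=V_\p=\omega(X^p)=P\cdot X^p(y)-Q\cdot X^p(x)\in k[x,y].
\end{equation}
If $X$ has degree at most $n$, each application of $X$ raises degrees by at most
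$n-1$. Hence
\begin{equation}\label{deg}
 \deg V\le (n-1)p+n+1 .
\end{equation}

The following facts are standard; see \cite{P,CLLPT,MP}. Since $[X,X^p]=0$ and
$L_X\omega=(\Div X)\,\omega$, we have
\begin{equation}\label{flat}
 \nabla V=0 .
\end{equation}
By Hochschild's formula, $(gX)^p-g^pX^p$ is a multiple of $X$. Replacing $X$ by
$gX$ therefore multiplies $V$ by $g^{p+1}$. Definition \eqref{V} also makes
sense for formal fields. The ideal generated by $V$ in $k[[x,y]]$ is preserved
by formal changes of variables and by multiplication of $\omega$ by units.

Suppose that $\omega=\pi^*\omega_0$, where $\pi$ is a polynomial map with
Jacobian $J\ne0$. Then $X$ is $J$ times the lift of the field dual to
$\omega_0$. If $V_0$ is the $p$-curvature of that field, we get
\begin{equation}\label{fold}
 V=J^p\cdot\pi^*V_0 .
\end{equation}
Thus a fold is visible in $V$ as a factor of multiplicity $p$.

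\section{The $p$-curvature at a center}\label{sec:loc}

\subsection{Degrees, weights, symmetry}
The monomial $x^ay^b$ has \emph{degree} $a+b$ and \emph{weight} $a-b$. Its
weight is its eigenvalue for the field
\[
 E=x\partial_x-y\partial_y .
\]
We give the forms $dx/x$ and $dy/y$ degree and weight zero. The symbol $O(d)$
stands for a series all of whose terms have degree at least $d$.

We treat two cases together, distinguished by an integer $q$. If $q=1$, the
field \eqref{X} is arbitrary. If $q=2$, it is \emph{odd}, meaning that $P$ and
$Q$ contain only terms of odd degree. In both cases all weights occurring in
$\omega$ are divisible by $q$.

Fix a prime with $p\ge5$, and put
\[
 r=qp,\qquad \Lambda=R\otimes\Z_{(p)}\subset\C,\qquad \xi=x^p,\quad\eta=y^p .
\]
In $k[[x,y]]$ consider the ideals $\m=(x,y)$ and $I=(\xi,\eta)$. Both are
preserved by formal changes of variables. Inspection of monomials gives
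\begin{equation}\label{mI}
 \m^{(j+1)p-1}\subset I^j,\qquad j\ge1 .
\end{equation}

\subsection{Division by $du$}
Let $\O=\Lambda[[x,y]]$. The Petrov module of $u$ is the quotient of the module
of formal $1$-forms by $\O\,du+d\O$. Over $\C$, only forms of weight zero
survive in this quotient. Over $\Lambda$, all weights divisible by $p$ must be
kept.

\begin{Lem}\label{lem:nf}
By a formal change of variables tangent to the identity and multiplication by a
series $1+\cdots$, both defined over $\Lambda$, the form $\omega$ can be brought
to
\begin{equation}\label{nf}
 du+(\A+C)\frac{dx}{x}+\B\,\frac{dy}{y},
\end{equation}
where
\[
 \A=\sum_{j\ge1}x^{jr}A_j(u),\qquad \B=\sum_{j\ge1}y^{jr}B_j(u),
 \qquad A_j,B_j\in\Lambda[[u]],\quad C\in u^2\Lambda[[u]].
\]
If $q=2$, the change of variables is odd.
\end{Lem}

\begin{proof}
We proceed by induction on the degree $d\ge3$. Let $g$ and $G=xG_1+yG_2$ be
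homogeneous polynomials of degrees $d-2$ and $d$. Multiply $\omega$ by $1+g$ and
substitute $(x+G_2,y+G_1)$ for $(x,y)$. This leaves the terms of degree less
than $d$ unchanged and adds $g\,du+dG$ to the terms of degree $d$.

Let $m=x^ay^b$. If $a,b\ge1$, then
\[
 m\,\frac{dx}x+m\,\frac{dy}y=\frac mu\,du,\qquad
 (a-b)\,m\,\frac{dx}x=dm-b\,\frac mu\,du .
\]
Moreover, $a\,x^a\,dx/x=d(x^a)$ and $b\,y^b\,dy/y=d(y^b)$.

Hence every monomial form of weight $w$ is annihilated by $w$ in the Petrov
module. It can be removed if $p\nmid w$. Otherwise it can be replaced by a
multiple of $m\,dx/x$ if $w\ge0$, and by a multiple of $m\,dy/y$ if $w<0$.

If $q=2$, only even $d$ occur. All the substitutions are then odd and all the
multipliers are even. In both cases the remaining weights are divisible by $r$.
\end{proof}

We abbreviate $A=A_1$ and $B=B_1$. The vector field dual to \eqref{nf} is $E+N$,
where
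\[
 N=\frac{\B}{y}\,\partial_x-\frac{\A+C}{x}\,\partial_y .
\]

\begin{Lem}\label{lem:V}
Suppose that $N$ raises degrees by at least $\nu$. Then the $p$-curvature of
\eqref{nf} is
\begin{equation}\label{Vnf}
 \A-\B+C+O(p\nu+2).
\end{equation}
\end{Lem}

\begin{proof}
All weights in $N$ are divisible by $p$, so $E$ and $N$ commute over $k$. Also
$E^p=E$ over $k$. Therefore $(E+N)^p=E+N^p$. The value of \eqref{nf} on $E$ is
$\A-\B+C$. The coefficients of $N^p$ are $O(p\nu+1)$, and those of \eqref{nf}
are $O(1)$.
\end{proof}

\subsection{The second variation}
The next computation is a form of the classical formula for the second
variation of a return map, cf.\ \cite{F}. What matters here is its denominator.

\begin{Lem}\label{lem:wr}
If the origin is a center, then
\begin{equation}\label{second}
 C\equiv\frac{u^r}{r}\,(A'B-AB')\pmod{u^{2r-3}}
\end{equation}
in $\C[[u]]$. Consequently $C$ is divisible by $u^r$, and
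\begin{equation}\label{wr}
 A'B-AB'\equiv0\pmod{u^{r-3}}\qquad\text{in }k[[u]].
\end{equation}
\end{Lem}

\begin{proof}
Let $H=u+\cdots\in\C[[x,y]]$ be a first integral of $E+N$. This field is
invariant under the maps $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ with $\zeta^r=1$.
Averaging over them, we may assume that all weights in $H$ are divisible by $r$.
Replacing $H$ by a suitable series $H+c_2H^2+\cdots$, we may also assume that
its part of weight zero is $u$.

Write $H=u+h$. All weights in $h$ are nonzero multiples of $r$, so $h=O(r)$. The
equation $(E+N)H=0$ becomes
\begin{equation}\label{eqH}
 Eh+\B-\A-C+Nh=0 .
\end{equation}
Let $h_w$ and $N_w$ denote the parts of weight $w$. For $w\ne0$ we have
$h_w=O(|w|)$, and $N_w$ raises degrees by at least $|w|-2$.

The part of \eqref{eqH} of weight zero is
\begin{equation}\label{w0}
 C=\sum_{w\ne0}N_{-w}h_w .
\end{equation}
Hence $C=O(2r-2)$, and $N_0$ raises degrees by at least $2r-4$.

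The part of $Nh$ of weight $r$ consists of $N_0h_r$ and of the terms
$N_wh_{r-w}$ with $w\ne0,r$. The first is $O(3r-4)$. In each of the others,
$|w|+|r-w|\ge3r$, so it is $O(3r-2)$. The same holds in weight $-r$. Thus
\eqref{eqH} gives
\[
 h_r=\frac{x^rA}{r}+O(3r-4),\qquad h_{-r}=\frac{y^rB}{r}+O(3r-4).
\]

Substitute these expressions into \eqref{w0}. The terms with $|w|\ge2r$ are
$O(4r-2)$. Since $N_{-r}=y^{r-1}B\,\partial_x$ and
$N_r=-x^{r-1}A\,\partial_y$, we have
\begin{align*}
 N_{-r}(x^rA)&=r\,u^{r-1}AB+u^rA'B,\\
 N_r(y^rB)&=-r\,u^{r-1}AB-u^rAB'.
\end{align*}
The errors in $h_{\pm r}$ contribute $O(4r-6)$. This proves \eqref{second}.

Since $2r-3\ge r$, the series $C$ is divisible by $u^r$. Its coefficients lie in
$\Lambda$. By \eqref{second}, the coefficients of $1,u,\dots,u^{r-4}$ in
$A'B-AB'$ therefore lie in $r\Lambda$, and they vanish in $k$.
\end{proof}

\subsection{The local theorem}
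We now return to the original coordinates. Denote by $\mu$ the order of
vanishing of $V$ at the origin, with $\mu=\infty$ if $V=0$.

\begin{Thm}\label{thm:loc}
Let $X$ be a field \eqref{X} of any degree.
\begin{enumerate}
\item If the origin is not a center, there is an integer $s\ge2$ such that, for
almost all primes, the lowest term of $V$ is a nonzero multiple of $(xy)^s$. In
particular, $V\notin I$ for almost all primes.
\item If the origin is a center, then $V\in I^q$ for every prime with $p\ge5$.
\item If the origin is a center, $p\ge5$ and $\mu<2r$, there is a nonzero binary
form $F=\alpha x^q+\beta y^q$ over $k$ such that
\begin{equation}\label{rank1}
 V\in(F^p)+I^{2q}+\m^{\,4r-4-\mu}.
\end{equation}
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Run the procedure of Lemma~\ref{lem:nf} over $R\otimes\mathbb Q$, removing
all terms of nonzero weight. The result is $du+C_\infty(u)\,dx/x$. Since the
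origin is not a center, $C_\infty=cu^s+\cdots$ with $c\ne0$ and $s\ge2$.

For $p>2s$, the steps in degrees up to $2s$ are also admissible over $\Lambda$.
We may therefore take $C=cu^s+\cdots$ in \eqref{nf}, with the same $c$. This
coefficient is nonzero modulo almost all primes. Lemma~\ref{lem:V} with
$\nu=2s-2$ shows that $V=cu^s+O(2s+1)$. As $I\subset\m^p$ and $p>2s$, we get
$V\notin I$.

(2) By Lemma~\ref{lem:wr}, we may take $\nu=r-2$ in Lemma~\ref{lem:V}. Since
$p\ge5$, we have $r-2\ge2q+1$. By \eqref{mI}, the error term in \eqref{Vnf} then
lies in $I^{2q}$. So do $C$, which is divisible by $u^r=(\xi\eta)^q$, and the
terms of $\A$ and $\B$ with $j\ge2$. In the normalizing coordinates, and up to a
unit, we obtain
\begin{equation}\label{AB}
 V\equiv\xi^qA(u)-\eta^qB(u)\pmod{I^{2q}} .
\end{equation}
This proves (2).

(3) Consider $A$ and $B$ as elements of $k[[u]]$. The hypothesis $\mu<2r$ shows
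that they are not both zero, because $I^{2q}\subset\m^{2r}$. Suppose that
$a=\ord A\le\ord B$; the other case is symmetric. Then \eqref{AB} gives
$\mu=r+2a$.

Write $B/A=c(u^p)+\rho(u)$, where no exponent in $\rho$ is divisible by $p$. Then
\[
 A'B-AB'=-A^2\rho',\qquad \ord\rho'=\ord\rho-1 .
\]
By \eqref{wr}, $\ord\rho\ge r-2-2a$. Hence the order of $\eta^qA\rho$ is at
least
\[
 r+2a+2(r-2-2a)=4r-4-\mu .
\]
The series $\eta^qA\cdot(c(u^p)-c(0))$ is divisible by $\eta^q\xi\eta$. It
therefore lies in $I^{q+2}$, which is contained in $I^{2q}$ because $q\le2$.
Thus \eqref{AB} becomes
\[
 V\equiv(\xi^q-c(0)\eta^q)\,A\pmod{I^{2q}+\m^{4r-4-\mu}} .
\]
The field $k$ is perfect, so $\xi^q-c(0)\eta^q=F^p$ with $F=x^q-c(0)^{1/p}y^q$.

It remains to undo the change of variables. It differs from the identity by
$O(q+1)$. Therefore it changes $\xi$ and $\eta$ by elements of $I^{q+1}$, and it
changes $F^p$ by an element of $I^{2q}$. The ideal in \eqref{rank1} is thus the
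same in both coordinate systems.
\end{proof}

\begin{Rem}
By parts (1) and (2), in every degree the origin is a center if and only if
$V\in(x^p,y^p)$ for almost all primes. This is a linear condition on $V$.
Part (3) is an additional nonlinear restriction, and it is the one that decides
the cubic case.
\end{Rem}

\section{Cubic and odd quintic centers}\label{sec:cub}

We now assume that $\deg X\le2q+1$. Thus $X$ is either an arbitrary cubic field
or an odd quintic one. Estimate \eqref{deg} becomes
\begin{equation}\label{deg2}
 \deg V\le2r+2q+2\le2r+6 .
\end{equation}
Let $\mathcal L$ be the space of Laurent polynomials in $x,y$ all of whose
exponents lie between $-58$ and $58$. We have not tried to optimize this number.

\begin{Thm}\label{thm:main}
Let $X$ be a field \eqref{X} that is cubic $(q=1)$ or odd quintic $(q=2)$. If
the origin is a center, at least one of the following holds.
\begin{enumerate}
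\item[(a)] There is a nonzero $G\in\mathcal L$ with complex coefficients such
that the form $\omega/\sqrt G$ is closed. In particular, $X$ has a Liouvillian
first integral.
\item[(b)] For almost all primes, the $p$-curvature $V$ is divisible by
$(\alpha x^q+\beta y^q)^p$ for some $(\alpha,\beta)\in k^2\smallsetminus\{0\}$.
\end{enumerate}
Conversely, \textup{(b)} implies that the origin is a center.
\end{Thm}

In particular, a cubic field without an algebraic integrating factor has a
center at the origin if and only if, modulo almost every prime, its
$p$-curvature vanishes to order $p$ along a straight line through the origin.

The converse follows from Theorem~\ref{thm:loc}(1), since (b) implies $V\in I$.
For the direct statement, observe that $\omega/\sqrt G$ is closed exactly when
\begin{equation}\label{G}
 X(G)=2\,G\Div X .
\end{equation}
We first prove the alternative for a single prime.

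\begin{Prop}\label{prop}
Suppose that the origin is a center and that $p>108$. Then either \eqref{G} has
a nonzero solution in $\mathcal L$ over $k$, or $V$ is divisible by $F^p$ for
some nonzero $F=\alpha x^q+\beta y^q$.
\end{Prop}

There is nothing to prove if $V=0$. Otherwise we distinguish two cases,
according to the size of $\mu$.

\subsection{Small multiplicity: beginning of the proof}
Assume that $\mu<2r-10$. Then $4r-4-\mu>2r+6\ge\deg V$. The ideal
$(F^p)+I^{2q}$ is homogeneous. By \eqref{rank1}, it contains every homogeneous
component of $V$.

Put $f=F^p$. It is a form of degree $q$ in $\xi,\eta$. Choose forms
$e_1,\dots,e_q$ of degree $2q$ in $\xi,\eta$ that give a basis of the space of
such forms modulo multiples of $f$. By \eqref{deg2}, we can write
\begin{equation}\label{dec}
 V=fW+\sum_ie_ig_i,\qquad W,g_i\in k[x,y],\quad\deg g_i\le2q+2 .
\end{equation}

The operator $\nabla$ is linear over $k[\xi,\eta]$. Applying it to \eqref{dec}
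and using \eqref{flat}, we get
\begin{equation}\label{dec2}
 \sum_ie_i\,\nabla g_i=-f\,\nabla W .
\end{equation}

The ring $k[x,y]$ is a free module over $k[\xi,\eta]$, with basis the monomials
$x^ay^b$, $0\le a,b<p$. Since $\deg\nabla g_i\le4q+2<p$, each $\nabla g_i$ is a
combination of these monomials with constant coefficients. Every coordinate of
the left side of \eqref{dec2} is therefore a linear combination of the $e_i$
with coefficients in $k$. Every coordinate of the right side is divisible by
$f$. By the choice of the $e_i$, all these combinations are trivial. Hence
$\nabla g_i=0$ for all $i$.

If some $g_i$ is nonzero, then $G=g_i^2$ belongs to $\mathcal L$ and satisfies
\eqref{G}. Otherwise $V=F^pW$.

\subsection{Large multiplicity: end of the proof}
Assume now that $2r-10\le\mu<\infty$. All monomials of $V$ then have degrees
between $2r-10$ and $2r+6$. We show that their weights cluster near multiples
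of $p$.

Write
\[
 \nabla=E+\nabla_1+\dots+\nabla_{2q},
\]
where $\nabla_i$ raises degrees by $i$. The operator $\nabla_i$ changes weights
by at most $i+2$, and $i+2\le3i$. In terms of the homogeneous components of $V$,
equation \eqref{flat} reads
\[
 EV_d=-\sum_i\nabla_iV_{d-i} .
\]
The operator $E$ annihilates only those monomials whose weight is divisible by
$p$. By induction on $d$, the weight of each monomial of $V_d$ lies within
$3(d-2r+10)$ of a multiple of $p$. This distance is at most $48$.

Accordingly, write $V=\sum_jV^{(j)}$, where the weights in $V^{(j)}$ lie within
$48$ of $jp$. The weights in $\nabla V^{(j)}$ lie within $54$ of $jp$. Since
$p>108$, these ranges are disjoint for different $j$. Therefore
$\nabla V^{(j)}=0$ for every $j$.

Choose $j$ with $V^{(j)}\ne0$. Each monomial $x^ay^b$ of $V^{(j)}$ satisfies
$|a+b-2qp|\le10$ and $|a-b-jp|\le48$. Hence
\[
 |2a-(2q+j)p|\le58,\qquad|2b-(2q-j)p|\le58 .
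\]
It follows that
\[
 G=\bigl(V^{(j)}\bigr)^2\big/\xi^{2q+j}\eta^{2q-j}
\]
is a nonzero element of $\mathcal L$. It satisfies \eqref{G}, because $X$
annihilates $\xi$ and $\eta$. This proves Proposition~\ref{prop}.\qed

\subsection{Return to characteristic zero}
Equation \eqref{G} for $G\in\mathcal L$ is a finite homogeneous linear system
with coefficients in $R$. This system does not depend on the prime.

Suppose that (a) fails. Then the matrix of the system has a nonzero minor
$\delta\in R$ of order $\dim\mathcal L$. If a prime does not contain
$108!\,\delta$, then $p>108$ and the reduced system has only the zero solution.
For every such prime, Proposition~\ref{prop} gives the divisibility in (b). This
completes the proof of Theorem~\ref{thm:main}.\qed

\section{Observations. Discussion}

\subsection{Weak foci of finite order}
The proof of Lemma~\ref{lem:wr} uses \eqref{eqH} only in degrees below $4r$.
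Proposition~\ref{prop} therefore remains true if, instead of a first integral,
there is a series $H=u+\cdots$ with $X(H)=O(4r)$. Consequently, if both
conclusions of the Proposition fail at one prime with $p>108$, then no such
series exists. This bounds the order of the weak focus by $2r$.

\subsection{Uniqueness of the line}
Let $X$ be a cubic field for which (a) fails. Consider a prime as in the last
step of the proof, and suppose that $V\ne0$. Then the linear form in (b) is
unique up to a constant factor, and $V$ has no other factor of multiplicity $p$.
Otherwise $V$ would be the $p$-th power of a quadratic polynomial times a
polynomial $g$ of degree at most $4$. We would then have $\nabla g=0$, and $g^2$
would be a nonzero solution of \eqref{G}.

\subsection{Higher degrees}
Theorem~\ref{thm:loc} holds in all degrees. For a general field of degree
$n\ge4$, however, \eqref{deg} allows the coefficients $g_i$ in \eqref{dec} to
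have degree greater than $p$. The last step of the argument then fails. We make
no claim about centers of such fields beyond Theorem~\ref{thm:loc}.

\subsection{From a line to a fold}
Two statements separate Theorem~\ref{thm:main} from \.Zo\l\k{a}dek's conjecture.

First, condition (b) holds trivially when $V=0$. If this happens for almost all
primes, the conjecture of Ekedahl, Shepherd-Barron and Taylor predicts a
rational first integral; see \cite{B}, and \cite{L} for recently settled cases.

Second, when $V\ne0$ one needs a converse to \eqref{fold}. We have not proved
such a converse, and we state it as a conjecture.

\begin{Conj}
Let $X$ be a cubic field that satisfies \textup{(b)} and has no Liouvillian
first integral. Then its foliation is the pull-back of a foliation on an
algebraic surface by a rational map that is ramified along a straight line
through the origin.
\end{Conj}

By Theorem~\ref{thm:main}, this conjecture would imply that every cubic center
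is either Liouvillian integrable or obtained from a rational map ramified along
a line.

\end{document}
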